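# Deformed parastatistics at arbitrary $q$ and a description of the integral form of $U_q[osp(2n+1/2m)]$ via Green generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe $U_q[osp(2n+1/2m)]$ in terms of $m$ pairs of deformed parabosons and $n$ pairs of deformed parafermions, taken in any order, over any commutative ring and for every invertible $q$. The description includes all triple relations, a Poincaré–Birkhoff–Witt (PBW) basis and the coproduct. We also determine exactly when Palev's relations, known to suffice if $q$ is not a root of unity, define the algebra. For a mixed system with $q^2=-1$ no relations of degree three suffice, and $4mn$ independent quartic relations appear.

## 1. Introduction

In this paper we define the quantum superalgebra $U_q[osp(2n+1/2m)]$ through deformed Green generators, with no restriction on $q$. Our starting point is the theorem of Palev [1]. It gives such a definition when $q$ is formal or is not a root of unity, and when the parabosons precede the parafermions. We obtain the following.

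- For any order of the operators, the algebra is defined over $\mathbb Z[q,q^{-1}]$ by the relations (6), (13) and (14) below, and it has an explicit PBW basis. Both statements hold after every specialization (Theorem 1).
- Most of these relations can be discarded. For $m+n\ge3$ it is enough to replace the last Serre-type relation of Ref. 1 by the undeformed relation $[\![[\![a_1^\pm,a_3^\pm]\!],a_2^\pm]\!]=0$. The quartic relations (14) are needed only for mixed systems with $1+q^2$ not invertible.
- There is a necessary and sufficient condition for the original relations of Ref. 1 to define the algebra (Theorem 2). In the setting of that paper, with $m,n\ge1$ and complex $q\neq\pm1$, they do so except at $q=\pm i$ and $q=e^{\pm2\pi i/3}$.

The main tool is a symmetry. If the $2N$ Green operators, $N=m+n$, are placed at the vertices of a $2N$-gon, their triple relations become invariant under rotation. The relations among three creation operators are then rotations of relations which also involve an annihilation operator.

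The para-Fermi and para-Bose operators were introduced by Green [2]. They generate $so(2n+1)$ and $osp(1/2m)$, respectively, and together they generate $osp(2n+1/2m)$ [3]. The two pure cases were deformed in Refs. 4 and 5. Palev and Van der Jeugt [6] studied the triple relations and a PBW basis of the deformed parabosons. Aneva and Popov [7] gave a complete list of relations and the coproduct for each pure case over $\mathbb C(q)$. Loday and Popov [8] found the relations among the creation operators of a mixed system at generic $q$. Recently Hong and Tsymbaliuk [9] obtained the $RLL$ realization over $\mathbb C(q)$ for any order of the parities.

Roots of unity matter for the applications, because the unitary oscillator representations of Ref. 6 exist only there (see also Ref. 10). The appropriate algebra at such $q$ is the specialization of an integral form, as in the work of De Concini and Kac [11]. In characteristic zero it is known from the theory of Nichols algebras that the Serre relations of type $B$ must be supplemented at roots of unity of small order [12]. Our exceptional values are the counterpart of this phenomenon for the Green generators.

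Proposition 1 adapts the computations of Ref. 1. The removal of signs is a Klein transformation, of the kind used in Ref. 13. Reordering root vectors with the help of a filtration follows the idea of Ref. 11. Apart from the classical PBW theorem, the only result used without proof is Yamane's theorem [14], stated in Sect. 2.

In Sect. 2 we introduce the Green generators and derive their relations. In Sect. 3 we prove that these relations define the algebra. Sect. 4 treats the exceptional values of $q$.

We use the following notation:

- $p_1,\dots,p_N\in\{0,1\}$ are arbitrary parities, $m$ of them equal to $1$ (parabosons) and $n$ equal to $0$ (parafermions);
- $s_i=(-1)^{p_i}$, $\;q_i=q^{s_i}$, $\;t_i=s_iq_i$, $\;\lambda=q-q^{-1}$, so that $t_i-t_i^{-1}=\lambda$;
- $\mathcal A=\mathbb Z[q,q^{-1}]$;
- $[a,b]_x=ab-xba$ and $[\![a,b]\!]_x=ab-(-1)^{\deg a\deg b}xba$, with the subscript omitted if $x=1$.

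The following identity is checked by expansion.

*Id:* If $[\![A,C]\!]=0$, then $[\![A,[\![B,C]\!]_x]\!]_y=[\![[\![A,B]\!]_y,C]\!]_x$.

## 2. The Green generators for an arbitrary order and their triple relations

Let $(\varepsilon_i,\varepsilon_j)=s_i\delta_{ij}$ and $\alpha_i=\varepsilon_{i+1}-\varepsilon_i$, where $\varepsilon_{N+1}=0$. An element of weight $\sum c_i\varepsilon_i$ has parity $\sum c_ip_i$. For elements $u,w$ of weights $\beta,\gamma$ put ${\rm ad}\,u\,(w)=[\![u,w]\!]_{q^{-(\beta,\gamma)}}$.

**Definition.** *Let $q=e^h$. Then $U_h$ is the $h$-adically complete $\mathbb C[[h]]$-superalgebra with generators $H_i,e_i,f_i$ $(i=1,\dots,N)$ of weights $0,\alpha_i,-\alpha_i$ and the following relations.*

*1. Cartan–Kac relations. For $w$ of weight $\gamma$,*
$$[H_i,w]=(\varepsilon_i,\gamma)w,\qquad [\![e_i,f_j]\!]=\delta_{ij}\frac{k_i-k_i^{-1}}{\lambda},\tag{1}$$
*where $L_i=q^{H_i}$, $k_i=L_iL_{i+1}^{-1}$ and $L_{N+1}=1$ in this formula.*

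*2. Serre relations, together with the same relations for the $f_i$:*
$$[\![e_i,e_j]\!]=0\quad(|i-j|>1),\qquad e_i^2=0\quad(i<N,\ e_i\text{ odd}),\tag{2a}$$
$$({\rm ad}\,e_i)^2(e_{i\pm1})=0\quad(i<N),\tag{2b}$$
$${\rm ad}\,e_i\;{\rm ad}\,e_{i-1}\;{\rm ad}\,e_i\,(e_{i+1})=0\quad(1<i<N),\tag{2c}$$
$$({\rm ad}\,e_N)^3(e_{N-1})=0.\tag{2d}$$

For odd $e_i$, (2b) follows from (2a). For even $e_i$, (2c) follows from (2a,b), because $q+q^{-1}$ is invertible. So this is the usual definition.

By Yamane's theorem [14], $U_h$ is a topologically free Hopf superalgebra with $U_h/hU_h=U[osp(2n+1/2m)]$. It has the triangular decomposition $U^f\hat\otimes\,\mathbb C[H_1,\dots,H_N][[h]]\,\hat\otimes\,U^e$, where $U^f$ and $U^e$ are the closed subalgebras generated by the $f_i$ and the $e_i$. The $H_i$ are primitive and
$$\Delta e_i=e_i\otimes1+k_i\otimes e_i,\qquad \Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i.\tag{3}$$

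Let $U_{\mathcal A}$ be the $\mathcal A$-subalgebra of $U_h$ generated by $e_i,f_i,L_i^{\pm1}$. For a commutative ring $R$ with a chosen unit $q$, put
$$U_R=R\otimes_{\mathcal A}U_{\mathcal A}.$$
This is what we mean by $U_q[osp(2n+1/2m)]$ over $R$.

Define the Green generators by $a_N^-=e_N$, $a_N^+=-f_N$ and
$$a_i^-=s_{i+1}[\![e_i,a_{i+1}^-]\!]_{q_{i+1}},\qquad a_i^+=-[\![a_{i+1}^+,f_i]\!]_{q_{i+1}^{-1}}.\tag{4}$$
The operators of Ref. 1 are $\sqrt2$ times these. Put $W_i=[\![a_i^+,a_i^-]\!]$.

The map $\Omega$ given by $e_i\leftrightarrow f_i$, $H_i\mapsto H_i$, $h\mapsto-h$ is an antiautomorphism of $U_h$. It satisfies $\Omega(a_i^\pm)=c_ia_i^\mp$, where $c_N=-1$ and $c_i=-s_{i+1}c_{i+1}$.

**Proposition 1.** *For $i<N$,*
$$[\![a_i^-,a_{i+1}^+]\!]=L_{i+1}e_i,\qquad [\![a_{i+1}^-,a_i^+]\!]=-s_{i+1}f_iL_{i+1}^{-1}.\tag{5}$$
*Hence the $a_i^\pm$ and $L_i^{\pm1}$ generate $U_{\mathcal A}$. They satisfy, for $\xi,\eta=\pm1$,*
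$$L_iL_i^{-1}=L_i^{-1}L_i=1,\qquad L_iL_j=L_jL_i,\qquad L_ia_j^\pm=q_i^{\pm\delta_{ij}}a_j^\pm L_i,\tag{6a}$$
$$(q_i-q_i^{-1})W_i=L_i-L_i^{-1},\tag{6b}$$
$$[W_i,a_j^\pm]_{q_i^{\delta_{ij}}}=\pm\delta_{ij}\,a_i^\pm L_i^{\mp1},\tag{6c}$$
$$[\![[\![a_i^\eta,a_j^{-\eta}]\!],a_l^\eta]\!]_{q_i^{-\xi\delta_{il}}}=\eta^{p_j}\delta_{jl}L_j^{-\xi\eta}a_i^\eta,\qquad j=i+\xi,\tag{7}$$
$$[\![[\![a_{N-1}^\eta,a_N^\eta]\!],a_N^\eta]\!]_{q_N^{-1}}=0.\tag{8}$$

After multiplication by $\lambda$, (6c) follows from (6a,b). So (6c) is superfluous whenever $\lambda$ is invertible, and (6)–(8) are then the relations (30) of Ref. 1, written for an arbitrary order.

*Proof.* Eq. (6a) is clear from the weights. Fix $i<N$ and put
$$j=i+1,\quad e=e_i,\quad f=f_i,\quad k=k_i,\quad A=a_j^-,\quad B=a_j^+,\quad \sigma=(-1)^{p_ip_j},\quad \epsilon=s_j\sigma .$$
Then $[\![e,B]\!]=[\![A,f]\!]=0$ and
$$L_je=q_jeL_j,\quad fL_j=q_jL_jf,\quad kA=q_jAk,\quad Bk=q_jkB.$$

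1\. We show that
$${\rm ad}\,e\,(a_l^-)=s_j\delta_{lj}\,a_i^-.\tag{9}$$
For $l>j$ this follows from (2a), and for $l=j$ it is (4).

For $l=i$ and $l=i-1$, the left side is proportional to $({\rm ad}\,e)^2(A)$ and to ${\rm ad}\,e\;{\rm ad}\,e_{i-1}\;{\rm ad}\,e\,(A)$, respectively. If $j=N$, these vanish by (2b) and (2c). If $j<N$, then $A=\pm{\rm ad}\,e_j(a_{j+1}^-)$. Both $e$ and $e_{i-1}$ supercommute with $a_{j+1}^-$ and have weights orthogonal to its weight. By *Id*, the two expressions equal $\pm{\rm ad}\,w\,(a_{j+1}^-)$, where $w=0$ is the left side of (2b) or (2c).

For $l<i-1$, use the case $l=i-1$ and the fact that ${\rm ad}\,e$ supercommutes with ${\rm ad}\,e_l,\dots,{\rm ad}\,e_{i-2}$.

2\. We show that
$$[\![a_l^-,f]\!]=\epsilon\,\delta_{li}\,Ak^{-1}.\tag{10}$$
This is clear for $l>i$. For $l=i$ the left side is
$$s_j\epsilon\big([\![e,f]\!]A-q_jA[\![e,f]\!]\big)=\epsilon Ak^{-1}.$$
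For $l=i-1$, *Id* shows that it is proportional to $[\![e_{i-1},Ak^{-1}]\!]_{q_i}=[\![e_{i-1},A]\!]k^{-1}=0$. Smaller $l$ follow by *Id*.

3\. Eq. (6b) says that $[\![a_i^-,a_i^+]\!]=-(L_i-L_i^{-1})/\lambda$. It holds for the index $N$. Assume it for $j$. By *Id*,
$$[\![a_i^-,B]\!]=s_j[e,[\![A,B]\!]]_{q_j}=L_je.$$
This and its image under $\Omega$ are (5). Together with (10) they give
$$[\![a_i^-,Bf]\!]=L_jef+s_jBAk^{-1},\qquad [\![a_i^-,fB]\!]=\epsilon q_jABk^{-1}+s_i\sigma q_jL_jfe.$$
Since $a_i^+=-Bf+\epsilon q_j^{-1}fB$, we obtain
$$-[\![a_i^-,a_i^+]\!]=L_j[\![e,f]\!]-[\![A,B]\!]k^{-1}=(L_i-L_i^{-1})/\lambda.$$
This proves (5) and (6b) by descending induction. Eq. (6c) follows because $U_h$ is torsion free.

4\. By (9) and (10),
$$[\![L_je,a_l^-]\!]_{q_i^{-\delta_{il}}}=s_j\delta_{jl}L_ja_i^-,\qquad [\![-s_jfL_j^{-1},a_l^-]\!]_{q_j^{\delta_{jl}}}=s_i\delta_{il}L_i^{-1}a_j^-.$$
In view of (5), this is (7) for $\eta=-1$. Applying $\Omega$ gives $\eta=1$.

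5\. The three brackets in (2d) have the parameters $q_N,1,q_N^{-1}$. The operators $w\mapsto e_Nw-xwe_N$ commute with each other, and the first and third brackets carry the same parity sign. So we may interchange $q_N$ and $q_N^{-1}$. The inner bracket is then proportional to $a_{N-1}^-$, and (2d) becomes (8) for $\eta=-1$. Apply $\Omega$ for $\eta=1$. ∎

**Proposition 2.** *The coproduct is given by $\Delta L_i=L_i\otimes L_i$ and*
$$\Delta a_i^-=a_i^-\otimes1+L_i\otimes a_i^--\lambda\sum_{l>i}[\![a_i^-,a_l^+]\!]\otimes a_l^-,\tag{11a}$$
$$\Delta a_i^+=1\otimes a_i^++a_i^+\otimes L_i^{-1}+\lambda\sum_{l>i}a_l^+\otimes[\![a_l^-,a_i^+]\!].\tag{11b}$$

*Proof.* Use descending induction and $\Delta a_i^-=s_j[\![e\otimes1+k\otimes e,\Delta A]\!]_{q_j}$.

The summand $e\otimes1$ acts on the three kinds of terms of $\Delta A$ as follows. From $A\otimes 1$ it gives $a_i^-\otimes1$. From $L_j\otimes A$ it gives $-\lambda L_je\otimes A$, which is the term $l=j$ of (11a). From the sum it gives, by *Id*, the terms with $l>j$.

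The summand $k\otimes e$ gives $L_i\otimes a_i^-$ from $L_j\otimes A$. It gives zero from the other terms, because $[\![e,a_l^-]\!]=0$ for $l>j$.

Finally, $\Delta\Omega=\tilde\Omega\Delta$ with $\tilde\Omega(u\otimes w)=\Omega w\otimes\Omega u$. This yields (11b). ∎

We now introduce the polygon. Extend the indices to all integers by
$$v_i=a_i^+,\quad v_{i+N}=a_i^-\quad(1\le i\le N),\qquad v_{\mu+2N}=s_\mu v_\mu,\quad L_{\mu+N}=L_\mu^{-1},\quad p_{\mu+N}=p_\mu.\tag{12}$$
Think of $v_\mu$ as the vertex $\mu$ of a $2N$-gon, so that $a_i^+$ and $a_i^-$ are opposite. For $0<|\nu-\mu|<N$ we call $Z_{\mu\nu}=[\![v_\mu,v_\nu]\!]$ a *chord* of *length* $|\nu-\mu|$. Put $\theta={\rm sgn}(\nu-\mu)$. The *triple relations* are
$$[\![Z_{\mu\nu},v_\mu]\!]_{q_\mu^{\theta}}=0,\tag{13a}$$
$$[\![Z_{\mu\nu},v_{\nu-N}]\!]=v_\mu L_\nu^{-\theta},\tag{13b}$$
$$[\![Z_{\mu\nu},v_\rho]\!]=-\theta\lambda(-1)^{p_\mu p_\nu}v_\nu Z_{\mu\rho}\quad\text{if $\nu$ is strictly between $\mu$ and $\rho$, and }|\rho-\mu|<N,\tag{13c}$$
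$$[\![Z_{\mu\nu},v_\rho]\!]=0\quad\text{if $\rho$ or $\rho-N$ is strictly between $\mu$ and $\nu$.}\tag{13d}$$
Taken for $(\mu,\nu)$ and $(\nu,\mu)$, they give one relation between the chord and each of the $2N$ vertices. We call these the *relations of the chord*.

Eq. (7) consists exactly of the relations of the chords $[\![a_i^+,a_{i\pm1}^-]\!]$. These are all the chords of maximal length $N-1$, except $Z_{1N}$ and $Z_{N+1,2N}$. Eq. (8) is a case of (13a).

We shall also need the $4mn$ quartic relations
$$Z_{\mu\nu}^2=0\qquad\text{if }p_\mu\ne p_\nu,\tag{14}$$
and the following special cases of (13), which are void for $N=1$:
$$[\![[\![a_1^\eta,a_3^\eta]\!],a_2^\eta]\!]=0\qquad(N\ge3),\tag{15a}$$
$$[\![[\![a_1^\eta,a_2^\eta]\!],a_2^\eta]\!]_{q_2^{-1}}=[\![[\![a_1^\eta,a_2^\eta]\!],a_1^\eta]\!]_{q_1}=0\qquad(N=2).\tag{15b}$$

The signs can be removed from all these relations. Adjoin the group $\Pi$ generated by commuting involutions $\pi_i$, which commute with the $L_j$ and satisfy $\pi_ia_j^\pm=s_i^{\delta_{ij}}a_j^\pm\pi_i$. Put
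$$g_i=\prod_{j<i}\pi_j^{p_i},\qquad x_i=a_i^+\pi_ig_i,\qquad y_i=a_i^-g_i,\qquad K_i=L_i\pi_i.\tag{16}$$
Let $u_i=x_i$, $u_{i+N}=y_i$, $u_{\mu+2N}=u_\mu$, $K_{\mu+N}=K_\mu^{-1}$ and $z_{\mu\nu}=[u_\mu,u_\nu]$.

The factors $g_i$ supply the sign $(-1)^{p_ip_j}$ when operators with different indices are interchanged. For equal indices, $x_iy_i=s_ia_i^+a_i^-\pi_i$ and $y_ix_i=a_i^-a_i^+\pi_i$. Hence each of (6)–(8) and (13)–(15) is equivalent, up to a factor from $\pm\Pi$, to its *sign-free form*. This form is obtained by:

- replacing $v_\mu,L_\mu,q_\mu$ by $u_\mu,K_\mu,t_\mu$;
- replacing all supercommutators by commutators;
- deleting the signs $\eta^{p_j}$ and $(-1)^{p_\mu p_\nu}$.

An algebra embeds in its smash product with $\Pi$, and the two forms of a system of relations give the same smash product. So an implication between relations holds in one form if and only if it holds in the other.

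The sign-free relations (6) and (13) have two symmetries, which are seen by inspection:

- *Rotation:* $(u_\mu,K_\mu,t_\mu)\mapsto(u_{\mu+1},K_{\mu+1},t_{\mu+1})$.
- *Reflection:* $(u_\mu,K_\mu,t_\mu,\lambda)\mapsto(u_{1-\mu},K_{1-\mu}^{-1},t_{1-\mu}^{-1},-\lambda)$. For (6c) one also uses (6b).

In Propositions 3 and 4 we work in any algebra over any ring $R$. We write $E_{ij}=[x_i,y_j]$.

**Proposition 3.** *Assume (6), and fix an edge of the polygon. If the relations of all chords of length $N-1$ passing over this edge hold, then so do the relations of all chords passing over it. In particular, (6) and (7) imply the relations of all chords $[\![a_i^+,a_j^-]\!]$, $i\ne j$.*

*Proof.* By rotation we may take the edge $(0,1)$. The chords over it are $\pm E_{ij}$ with $i<j$, and the longest ones are the $E_{i,i+1}$. The reflection preserves the hypothesis and interchanges the $x$'s with the $y$'s. It is therefore enough to prove the relations with the $x_k$, which read
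$$[E_{ij},x_k]_{t_i^{-\delta_{ik}}}=\begin{cases}x_iK_j^{-1},&k=j,\\-\lambda x_iE_{kj},&i<k<j,\\0,&\text{otherwise.}\end{cases}\tag{17}$$

We use induction on $j-i$. Let $l=i+1<j$, $E=E_{il}$ and $F=E_{lj}$. Since $[E,x_l]=x_iK_l^{-1}$ and $[E,y_j]=0$,
$$E_{ij}=[E,F]K_l.\tag{18}$$

(i) For $k\le i$ or $k>j$, Eq. (17) is immediate from (18).

(ii) For $k=j$, we get $[E_{ij},x_j]=[E,x_lK_j^{-1}]K_l=x_iK_j^{-1}$.

(iii) For $l<k<j$, both $E$ and $K_l$ commute with $x_k$ and $E_{kj}$. So $[E_{ij},x_k]=-\lambda[E,x_lE_{kj}]K_l=-\lambda x_iE_{kj}$.

(iv) For $k=l$, use $Fx_l=t_l^{-1}x_lF$, $\;Fx_i=x_iF$ and $K_l^{-1}F=t_l^{-1}FK_l^{-1}$. They give
$$[E,F]x_l=t_l^{-1}x_l[E,F]+(t_l^{-2}-1)x_iFK_l^{-1}.$$
Multiplying on the right by $t_lK_l$, we get $E_{ij}x_l=x_lE_{ij}-\lambda x_iF$.

For the last assertion, apply the result to the edges $(0,1)$ and $(N,N+1)$. ∎

**Proposition 4.** *Assume (6) and (7).*

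*(a) The relations (15) imply all the relations (13).*

*(b) The relation (8) implies (15) if $q^2+s_Nq+1$ is a unit. It also does so if $N=2$ and $p_1=p_2$.*

*(c) The relations (13) imply $(1+q^2)Z_{\mu\nu}^2=0$ whenever $p_\mu\neq p_\nu$.*

*Proof.* Define two linear operators on words in the letters $x_1,\dots,x_N$.

- $D_i$ sums over all ways of replacing one letter $x_{i+1}$ by $x_i$, with coefficient $t_i^{-a}t_{i+1}^{-b}$. Here $a$ counts the letters $x_i$ to the left of it, and $b$ counts the letters $x_{i+1}$ to the right.
- $\bar D_i$ sums over all ways of replacing one letter $x_i$ by $x_{i+1}$, with coefficient $t_{i+1}^{a}t_i^{b}$. Here $a$ counts the letters $x_{i+1}$ to the left of it, and $b$ counts the letters $x_i$ to the right.

By (7), a polynomial $r(x)$ of definite weight satisfies
$$E_{i,i+1}\,r=c\,rE_{i,i+1}+D_i(r)K_{i+1}^{-1},\qquad E_{i+1,i}\,r=c'rE_{i+1,i}+\bar D_i(r)K_i\tag{19}$$
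with scalars $c,c'$. Hence if $r$ vanishes in the algebra, so do $D_i(r)$ and $\bar D_i(r)$.

For $i<j<k$, write $ijk$ for $x_ix_jx_k$ and put
$$\begin{aligned}P_{ik}&=[z_{ik},x_k]_{t_k^{-1}}=ikk-(1+t_k^{-1})\,kik+t_k^{-1}kki,\\ Q_{ik}&=[z_{ik},x_i]_{t_i}=(1+t_i)\,iki-kii-t_i\,iik,\\ M_{ijk}&=[z_{ik},x_j]=ikj-kij-jik+jki.\end{aligned}$$

1\. We prove (a). Every chord passes over some edge. By Proposition 3 it is enough to obtain the relations of $z_{1N}$, since those of $z_{N+1,2N}$ follow by rotating through $N$ steps.

The relations with the $y_k$ come from the Jacobi identity $[z_{1N},y_k]=[E_{1k},x_N]-[E_{Nk},x_1]$. By Proposition 3 and (6c), the right side is $-x_NK_1$ for $k=1$, is $0$ for $1<k<N$, and is $x_1K_N^{-1}$ for $k=N$. These are the required values.

The relations with the $x_k$ are $P_{1N}=Q_{1N}=M_{1jN}=0$. For $N=2$ they are (15b). Let $N\ge3$. If a letter occurs once and the neighbouring letter does not occur, then $D_i$ or $\bar D_i$ simply substitutes one for the other. So $M_{123}=0$ implies that every $M_{ijk}$ vanishes. Finally,
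$$\bar D_{N-1}M_{1,N-1,N}=t_NP_{1N},\qquad D_1M_{12N}=t_1^{-1}Q_{1N}.$$

2\. We prove (b). Write $1,2,3$ for $N-2,N-1,N$. Put $t=t_N$, $\tau=t_{N-1}$ and $\Phi=1+t+t^2$. Up to a unit, $\Phi$ equals $q^2+s_Nq+1$. We have $\tau=t$ if $p_{N-1}=p_N$, and $\tau=-t^{-1}$ otherwise. Now
$$D_2P_{23}=t^{-1}(\tau^{-1}-1-t^{-1})\,223+(\tau^{-1}+t^{-2})\,232+\big(t^{-1}-\tau^{-1}(1+t^{-1})\big)\,322.$$
This equals $t^{-2}Q_{23}$ in the first case and $-t^{-1}\Phi\,Q_{23}$ in the second. So $P_{23}=0$ implies $Q_{23}=0$, which settles $N=2$.

For $N\ge3$ we also have $P_{13}=D_1P_{23}=0$, and
$$\begin{aligned}tD_2P_{13}&=123+t\,132-(1+t^{-1})\,213-(1+t)\,312+t^{-1}231+321,\\ D_1Q_{23}&=-123+(1+\tau^{-1})\,132-\tau\,213-\tau^{-1}312+(1+\tau)\,231-321.\end{aligned}$$
Since $t+\tau^{-1}=t^{-1}+\tau$, the sum of these is $(1+t+\tau^{-1})M_{123}$. The coefficient is $t^{-1}\Phi$ or $1$. So one of the $M_{ijk}$ vanishes, and by step 1 they all do. The case $\eta=-1$ follows by rotation.

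3\. We prove (c). Let $z=z_{\mu\nu}$ with $\mu<\nu$. By (13a),
$$z^2=z(u_\mu u_\nu-u_\nu u_\mu)=t_\mu t_\nu^{-1}z^2.$$
For different parities, $t_\mu t_\nu^{-1}=-q^{\pm2}$. ∎

Both $1+q^2$ and $q^2\pm q+1$ are units of $\mathbb C[[h]]$. Propositions 1 and 4 therefore show that (6), (13) and (14) hold in $U_h$, and hence in $U_{\mathcal A}$.

## 3. Description of $U_q[osp(2n+1/2m)]$ over an arbitrary ring

We now show that no further relations are needed. Let $G_R$ be the $R$-algebra with generators $a_i^\pm,L_i^{\pm1}$ and relations (6), (13) and (14).

Call *letters* the vertices $v_\mu$ and the chords $Z_{\mu\nu}$ with $1\le\mu\le2N$ and $\mu<\nu<\mu+N$. Fix any total order on the letters. Consider the elements
$$X\prod_{i=1}^NW_i^{n_i}L_i^{\delta_i},\qquad n_i\ge0,\quad\delta_i\in\{0,1\},\tag{20}$$
where $X$ is an ordered monomial in the letters in which each odd chord occurs at most once.

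**Proposition 5.** *The elements (20) span $G_R$.*

*Proof.* 1. Let $G^0$ be the subalgebra generated by the $W_i$ and $L_i^{\pm1}$. It is commutative by (6). Eq. (6b) gives
$$L_i^{-1}=L_i-(q_i-q_i^{-1})W_i,\qquad L_i^2=1+(q_i-q_i^{-1})W_iL_i.$$
So $G^0$ is spanned by the products $\prod W_i^{n_i}L_i^{\delta_i}$. By (6a,c), $G^0Y\subset YG^0$ for each letter $Y$. Thus $G_R$ is spanned by words in the letters, multiplied on the right by $G^0$.

2\. Give a vertex *degree* $1$ and *score* $0$. Give a chord of length $d$ degree $2$ and score $3^d$. Extend both additively to words. Call one word *lower* than another if it has smaller degree, or the same degree and a greater score. This order is compatible with concatenation and has no infinite descending chains.

We claim that any two distinct letters commute up to a unit factor, modulo lower words multiplied by $G^0$.

(i) The supercommutator of two distinct vertices is $\pm$ a chord or $\pm W_i$. Both are lower.

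(ii) For a chord $Z$ and a vertex $v$, Eq. (13) gives $Zv=c\,vZ+r$ with a unit $c$. The remainder $r$ is zero, or has smaller degree, or is a multiple of $v'Z'$ with $Z'$ strictly longer than $Z$.

(iii) Let $Z$ and $Z''=[\![v,v']\!]$ be chords of lengths $d\ge d''$. Move $Z$ through both terms of $Z''$ by (ii). Both terms acquire the same unit factor. Every remainder either has smaller degree or contains a chord of length at least $d+1$. In the latter case its score is at least $3^{d+1}>3^d+3^{d''}$, so it is lower.

3\. By induction on this order and on the number of inversions, every word is a combination of ordered monomials multiplied by $G^0$. Those containing the square of an odd chord vanish by (14). ∎

**Proposition 6.** *The elements (20) are linearly independent over $\mathcal A$ in $U_h$.*

*Proof.* Modulo $h$, the letters lie in $osp(2n+1/2m)$ by (4), and $W_i\equiv s_iH_i$. So the vertices are nonzero, and by (13b) so are the chords. For odd $v_\mu$, the element $v_\mu^2$ is nonzero as well, since $[v_\mu^2,v_{\mu+N}]=[v_\mu,W_\mu]\neq0$.

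These elements are root vectors, one for each of the roots $\pm\varepsilon_i$, $\pm\varepsilon_i\pm\varepsilon_j$ and, for $p_i=1$, $\pm2\varepsilon_i$. Place $v_\mu^2$ next to $v_\mu$ in the order. By the classical PBW theorem, the monomials $X$ multiplied by monomials in the $H_i$ form a basis of $U_h/hU_h$. Hence they form a topological basis of $U_h$.

It remains to show that the products $\prod W_i^{n_i}L_i^{\delta_i}$ are independent in $\mathbb C[H_1,\dots,H_N][[h]]$. The $L_i=e^{hH_i}$ are algebraically independent over $\mathbb Q(q)$, as one sees by giving the $H_i$ integer values. Moreover $\mathbb Q(q)[L^{\pm1}]$ is free over $\mathbb Q(q)[L-L^{-1}]$ with basis $1,L$. ∎

The natural map $G_{\mathcal A}\to U_{\mathcal A}$ is surjective by Proposition 1. It takes the spanning set (20) to an independent set. So it is an isomorphism, and (20) is a basis. Since $G_R=R\otimes_{\mathcal A}G_{\mathcal A}$, the same is true over every $R$.

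The argument of Proposition 6 applies equally to tensor powers. Hence the Hopf structure (3) restricts to $U_{\mathcal A}$ and passes to $U_R$. Together with Propositions 2 and 4, this proves our first main result.

**Theorem 1.** *Let $R$ be any commutative ring and $q$ any unit of $R$. Let $m$ pairs of parabosons and $n$ pairs of parafermions be taken in any order.*

*(a) $U_R$ is the unital algebra with generators $a_i^\pm,L_i^{\pm1}$ and relations (6), (13) and (14). It is a free $R$-module with basis (20), and a Hopf superalgebra with coproduct (11).*

*(b) The relations (13) may be replaced by (7) and (15).*

*(c) The relations (14) are void if $mn=0$. They may be omitted if $1+q^2$ is a unit.*

In particular, $v_\mu\mapsto v_{\mu+1}$, $L_\mu\mapsto L_{\mu+1}$ defines an isomorphism between the algebras of cyclically shifted parity sequences. In the pure cases it is an automorphism of finite order.

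Theorem 1 contains the theorem of Ref. 1 in both of its versions, now for any order.

For the formal version, take the complete $\mathbb C[[h]]$-algebra generated by commuting $H_i$ and by $a_i^\pm$, subject to $[H_i,a_j^\pm]=\pm s_i\delta_{ij}a_j^\pm$, $\;W_i=(L_i-L_i^{-1})/(q_i-q_i^{-1})$, (7) and (8). By Propositions 4–6, its map to $U_h$ is bijective modulo $h$. Since $U_h$ is topologically free, the map is an isomorphism.

For the numerical version, suppose that $\lambda$, $1+q^2$ and $q^2+s_Nq+1$ are units of $R$. The proof of Proposition 1 is valid over $\mathcal A[\lambda^{-1}]$. So (4) and (5) are mutually inverse isomorphisms between $U_R$ and the $R$-algebra defined by (1) and (2), written in terms of the $L_i^{\pm1}$.

## 4. The exceptional values of $q$

The two invertibility conditions in Proposition 4 cannot be removed.

**Proposition 7.** *Let $R$ be a field, $q^2=-1$ and $mn>0$. Then none of the $4mn$ relations (14) follows from (6), (13) and the other relations (14). Moreover, every relation of $U_R$ of degree at most three in the $a_i^\pm$ follows from (6) and (13).*

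*Proof.* Let $G'$ be the algebra defined by (6) and (13). Here $t_i=q$ for every $i$. So the sign-free form of its relations is that of $N$ pairs of parafermions. Apply Theorem 1 to this pure system and use (16). We find that $G'$ has the basis (20) with *no* restriction on the exponents of the chords.

Let $z=z_{\mu\nu}$. By (13a,d), $z_{\mu\rho}z=q^\theta zz_{\mu\rho}$ in the situation of (13c). Hence (13b) and (13c) give
$$[z^2,u_{\nu-N}]=(q^\theta+q^{-\theta})\,u_\mu zK_\nu^{-\theta}=0,\qquad [z^2,u_\rho]=-\theta\lambda(q^{-\theta}+q^\theta)\,u_\nu zz_{\mu\rho}=0.$$
Together with (6a) and (13a,d), this shows that $Z_{\mu\nu}^2$ commutes up to sign with each generator of $G'$.

Therefore the ideal generated by any set of squares of chords is spanned by the basis elements in which one of these chords has exponent at least two. This proves the first assertion.

All such basis elements have degree at least four. By the proof of Proposition 5, a polynomial of degree at most three in the $a_i^\pm$ is a combination of basis elements of degree at most three. If it vanishes in $U_R$, it therefore vanishes already in $G'$. ∎

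**Proposition 8.** *Let $R$ be a field with $q^2+s_Nq+1=0$. Suppose that $N\ge3$, or that $N=2$ and $p_1\ne p_2$. Then (15) does not follow from (6)–(8).*

*Proof.* We construct a module on which the sign-free relations (6)–(8) hold and (15) fails. Let $\hat U$ be the smash product of $U_h$ with $\Pi$.

1\. *The words $1$, $x_i$, $x_ix_j$ are linearly independent, with coefficients on the right, over the subalgebra of $\hat U$ generated by all $y_i$, $E_{ij}$, $K_i^{\pm1}$.*

Let $\mathcal B\subset U_h$ be the closed subalgebra generated by the $H_i$, the $e_i$ and $f_1,\dots,f_{N-1}$. In the triangular decomposition it corresponds to the part of $U^f$ of degree zero in $f_N$. So it is a direct summand of $U_h$.

Its reduction modulo $h$ is the enveloping algebra of the parabolic subalgebra complementary to the span of the $a_i^+$ and $[\![a_i^+,a_j^+]\!]$. By the classical PBW theorem, the words $1$, $a_i^+$, $a_i^+a_j^+$ are independent over this reduction. Dividing a supposed relation by the largest possible power of $h$, we see that they are independent over $\mathcal B$.

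The claim follows, because $\mathcal B\Pi$ contains all $y_i$, $E_{ij}$ and $K_i^{\pm1}$. Here we use (5), (18) and the rotation of (18) through $N$ steps.

2\. Let $T$ be the free $\mathcal A$-algebra on $x_1,\dots,x_N$, on which the $x_i$ act by left multiplication. Consider the following rules for moving $x_k$ to the left:

- the relation (6a) for $K_i^{\pm1}x_k$;
- $y_jx_k=x_ky_j-E_{kj}$;
- the relations (6c) and (13) for $E_{ij}x_k$, each of which expresses it as a combination of terms $x_lE_{i'j'}$ and $x_lK_{j'}^{\pm1}$.

Together with $K_i\cdot1=1$ and $y_i\cdot1=E_{ij}\cdot1=0$, these rules define operators $K_i^{\pm1},E_{ij},y_i$ on $T$ recursively.

Let $\Theta$ be a polynomial over $\mathcal A$ in the symbols $y_i,E_{ij},K_i^{\pm1}$. The rules give an identity
$$\Theta x_k=\sum_lx_l\Theta_l+\Theta_0$$
with polynomials $\Theta_l,\Theta_0$ of the same kind. It is valid both on $T$ and in $\hat U$.

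Suppose that $\Theta$ vanishes in $\hat U$. By step 1, so do all $\Theta_l$ and $\Theta_0$. Also $\Theta\cdot1=0$, as one sees by applying the counit, extended by $\pi_i\mapsto1$. By induction on the degree in $T$, every such $\Theta$ acts as zero.

It follows that (6) and (7) hold on $T$, and so does (8) for $\eta=-1$. Indeed, each of these relations is one of the rules or is a polynomial of the above kind.

Next let $r(x)$ be a cubic polynomial which vanishes in $\hat U$. The rules give $[y_k,r]=\sum x_ix_j\Theta_{ij}$, and by step 1 every $\Theta_{ij}$ vanishes in $\hat U$. So $r$ commutes with all $y_k$ on $T$.

3\. Pass to $T_R=R\otimes_{\mathcal A}T$. Let $J$ be the smallest subspace which contains $P_{N-1,N}$ and is stable under all $D_i$ and $\bar D_i$. It is spanned by specializations of cubic polynomials which vanish in $\hat U$. So its elements commute with the $y_k$.

Let $I=T_RJT_R$. It is stable under the $x_i$. It is stable under $K_i^{\pm1}$ and $E_{ii}$, which act by scalars on weight spaces. By (19), it is stable under $E_{i,i+1}$ and $E_{i+1,i}$, which act as $D_i$ and $\bar D_i$. By (18) and its rotation, it is then stable under all $E_{ij}$.

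Finally, $I$ is stable under the $y_k$. This follows from $y_kJT_R\subset JT_R$ and $y_kx_iw=x_iy_kw-E_{ik}w$, by induction on the number of letters to the left of $J$.

Thus $T_R/I$ is a module on which all of (6)–(8) hold. The cubic part of $I$ is $J$.

4\. Put $t=t_N$, so that $1+t+t^2=0$. Let $V$ be the span of the $x_i$. Let $S$ be spanned by the elements $x_ix_j+tx_jx_i$ with $i<j$, and by the $x_i^2$ with $p_i=p_N$.

The space $S$ is stable under $D_i$ and $\bar D_i$. To see this, put $w=x_ix_{i+1}+tx_{i+1}x_i$. Then
$$D_iw=(t+t_i^{-1})x_i^2,\qquad \bar D_iw=(1+tt_{i+1})x_{i+1}^2.$$
Each of these coefficients vanishes if the parity of the squared letter differs from $p_N$. Also $D_ix_{i+1}^2=t^{-1}w$ if $p_{i+1}=p_N$, and $\bar D_ix_i^2=w$ if $p_i=p_N$. On the other spanning elements the operators act by substitution or by zero.

By the definition of $D_i$ and $\bar D_i$, the space $SV$ is then stable as well. Since $1+t+t^2=0$,
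$$P_{N-1,N}=(x_{N-1}x_N+tx_Nx_{N-1})x_N+t^2x_N^2x_{N-1}\in SV.$$
So $J\subset SV$.

If $N\ge3$, the part of $M_{123}$ ending in $x_3$ is $-x_2x_1\cdot x_3$, and $x_2x_1\notin S$. If $N=2$ and $p_1\ne p_2$, the part of $Q_{12}$ ending in $x_2$ is $-t_1x_1^2\cdot x_2$, and $x_1^2\notin S$. In both cases one of the relations (15) fails on the vector $1\in T_R/I$. ∎

We can now state the exact range of validity of the relations of Ref. 1.

**Theorem 2.** *Let $R$ be a commutative ring and $q$ a unit of $R$. The relations (6)–(8) define $U_R$ if and only if both of the following conditions hold:*

*(a) $mn=0$, or $1+q^2$ is a unit;*

*(b) $N=1$, or $N=2$ and $p_1=p_2$, or $q^2+s_Nq+1$ is a unit.*

*If (a) fails, then no system of relations of degree at most three in the Green operators defines $U_R$, and none of the $4mn$ relations (14) can be omitted from Theorem 1.*

*Proof.* Sufficiency follows from Theorem 1 and Proposition 4(b). A presentation of $U_R$ remains a presentation after reduction modulo a maximal ideal of $R$. If (a) or (b) fails, choose a maximal ideal containing the corresponding non-unit, and apply Proposition 7 or Proposition 8. ∎

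For a complex mixed system whose last pair is parafermionic, as in Ref. 1, the relations (6)–(8) thus define the quantum superalgebra for every $q\ne0$ except $\pm i$ and $e^{\pm2\pi i/3}$. At the cube roots of unity one passes from (8) to (15). At $\pm i$ one adds the quartic relations (14).
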